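\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\G{\mathcal G}
\newcommand\Schur{\mathcal S}
\newcommand\ent{\mathcal I}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\half{\tfrac12}
\DeclareMathOperator\hol{Hol}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title[Determinacy in the symmetrised bidisc]{Determinate and indeterminate interpolation in the symmetrised bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

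\begin{abstract}
We describe the set of all solutions of an arbitrary $n$-point interpolation problem for holomorphic maps from the unit disc to the symmetrised bidisc $\G$, the problem which underlies $2\times2$ spectral Nevanlinna-Pick interpolation. Extremally solvable data have exactly one solution, a rational $\G$-inner function of degree at most $2n-2$, with a single explicit exception: a Blaschke product of degree less than $n/2$ may split off as an eigenvalue, leaving a classical Nevanlinna-Pick problem. For all other solvable data, the values of the solutions at a further point form a topological closed $4$-ball with $\C$-convex interior. Apart from a similar exception, which can occur only for even $n$, the boundaries of these balls are traced out by a $3$-sphere of rational $\G$-inner solutions, the counterpart of Nevanlinna's circle of extremal solutions.
\end{abstract}

\maketitle

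\section*{Contents}
\noindent
\ref{intro}. Introduction\\
\ref{prelim}. Preliminaries\\
\ref{triples}. Dual triples\\
\ref{entropy}. Entropy\\
\ref{existence}. A dual triple for extremal data\\
\ref{rigid}. Functions annihilated by a dual triple\\
\ref{firstproof}. Proof of Theorem \ref{main}\\
\ref{means}. A mean of two solutions\\
\ref{secondproof}. Proof of Theorem \ref{second}\\
\ref{conclude}. Concluding reflections

\section{Introduction}\label{intro}

When a holomorphic map from the unit disc $\D$ into a domain is required to take prescribed values at $n$ points, how much freedom remains? If the domain is $\D$ itself, the answer goes back to Pick and Nevanlinna \cite{Pick,Nev}. Data that are only just solvable have one solution, a Blaschke product of degree less than $n$. For all other solvable data, the values of the solutions at a further point fill a closed disc, and the boundary of this disc is traced out by a circle of Blaschke products of degree $n$, the same circle for every choice of the point. In this paper we answer the question for the {\em symmetrised bidisc}
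\[
\G=\{(z+w,zw):z,w\in\D\}.
\]
A $2\times2$ matrix has spectral radius less than $1$ precisely when its trace and determinant give a point of $\G$. Interpolation into $\G$ is thus the core of the $2\times 2$ spectral Nevanlinna-Pick problem \cite{BFT,AY04T}, a test case for $\mu$-synthesis in robust control \cite{NJY}.

Consider interpolation data
\begin{equation}\label{data}
\la_j\in\D\mapsto z_j\in\G,\qquad j=1,\dots,n,
\end{equation}
with distinct nodes $\la_j$. We call the data {\em strictly solvable} if they have a solution whose range is relatively compact in $\G$. They are {\em extremally solvable} if they are solvable but not strictly solvable, and a map $h\in\hol(\D,\G)$ is {\em $n$-extremal} if its values at any $n$ distinct points form extremally solvable data \cite{ALY12}. A map is {\em $\G$-inner} if almost all of its boundary values have the form $(z+w,zw)$ with $|z|=|w|=1$.

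For $n=2$, extremally solvable data have a unique solution, a complex geodesic of degree at most $2$ \cite{AY06,PZ05}. For $n=3$, Agler, Lykova and Young \cite{ALY13} constructed the solutions that they call {\em aligned}, by means of a family of Pick conditions. These conditions do not detect all extremal data \cite{Kamara}. Every solvable problem has some rational $\G$-inner solution \cite{Costara}, but that says nothing about the other solutions. Nor do the neighbours of $\G$ encourage any hope of uniqueness, since in the bidisc and in the ball of $2\times2$ matrices extremal data typically have infinitely many solutions.

Our main theorem shows that $\G$ behaves like the disc, with one exception. We write $\Schur$ for the Schur class and $d(\cdot)$ for degree.

\begin{theorem}\label{main}
If the data \eqref{data} are solvable then exactly one of the following statements is true.
\begin{enumerate}
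\item There is only one solution. It is a rational $\G$-inner function of degree at most $2n-2$.
\item There are a Blaschke product $b$, with $1\le d(b)\le\half(n-1)$, and points $w_1,\dots,w_n\in\D$ such that
\[
z_j=\big(b(\la_j)+w_j,\ b(\la_j)w_j\big)\ \text{ for all }j,\qquad
\left[\frac{1-\bar w_iw_j}{1-\bar\la_i\la_j}\right]_{i,j=1}^n>0 .
\]
The solutions are precisely the maps $(b+f,bf)$ such that $f\in\Schur$ and $f(\la_j)=w_j$ for all $j$.
\item The data are strictly solvable.
\end{enumerate}
\end{theorem}

We say that data of type (2) are {\em split}. For given nodes they depend on at most $3n$ real parameters out of $4n$.

The second theorem describes case (3). For a point $\la_0\in\D$ that is not a node, define the {\em variability region}
\[
V(\la_0)=\{h(\la_0): h\text{ is a solution of \eqref{data}}\},
\]
and let $W(\la_0)$ be the set of values at $\la_0$ of those solutions whose range is relatively compact in $\G$. A domain is {\em $\C$-convex} if its non-empty intersections with complex lines are connected and simply connected. The {\em roots} of the point $(z+w,zw)$ are the numbers $z$ and $w$.

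\begin{theorem}\label{second}
Let the data \eqref{data} be strictly solvable, and let $\la_0\in\D$ not be a node.
\begin{enumerate}
\item $W(\la_0)$ is a $\C$-convex domain with closure $V(\la_0)$. There is a homeomorphism of $V(\la_0)$ onto the closed unit ball of $\C^2$ which carries $W(\la_0)$ onto the open ball.
\item A solution $h$ satisfies $h(\la_0)\in\partial W(\la_0)$ if and only if it is $(n+1)$-extremal. Thus the set $\mathcal N$ of such solutions does not depend on $\la_0$.
\item If $h\in\mathcal N$ is not of the form $(b+f,bf)$ with $b$ a Blaschke product of degree $n/2$, then $h$ is a rational $\G$-inner function of degree at most $2n$, and no other solution takes the value $h(\la_0)$ at $\la_0$.
\item Suppose that $n$ is odd or, more generally, that there is no Blaschke product $b$ of degree $n/2$ such that $b(\la_j)$ is a root of $z_j$ for every $j$. Then $h\mapsto h(\la_0)$ is a homeomorphism of $\mathcal N$ onto $\partial W(\la_0)$, and $\mathcal N$ is a topological $3$-sphere.
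\end{enumerate}
\end{theorem}

The closest general results are those of Whittlesey \cite{Wh00,Wh04}, who proved the uniqueness of optimisers, and described the fibres of the associated polynomial hulls, for smooth and strictly linearly convex constraints. The domain $\G$ is $\C$-convex \cite{NPZ} and is an increasing union of domains of that type \cite{PZ12}, and so the $\C$-convexity of $W(\la_0)$ is what this work leads one to expect. For $n=1$, where $W(\la_0)$ is a Kobayashi ball, it is a theorem of Nikolov and Zwonek \cite{NZ}. Uniqueness, however, does not pass to an increasing union, as the bidisc shows.

Extremal maps into $\G$ were studied through matrix liftings by Kosi\'nski and Zwonek \cite{KZ} and by Kosi\'nski \cite{Kos}. It is stated in the arXiv versions of these papers (for $n=3$ and for all $n$ respectively) that $n$-extremal maps are rational and $\G$-inner. Example \ref{splitex} below shows that the split case must be excepted, and Theorem \ref{main} shows that nothing else need be.

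The proof of Theorem \ref{main} has two parts. We first show that all solutions of an extremal problem lie on one complex line which moves rationally with $\la$ and misses $\G$ when $|\la|=1$. This line plays the part of Lempert's dual map \cite{Lem}. It does not single out a solution, because it generally touches the closure of $\G$ along a whole arc. The second part, Proposition \ref{rigidity}, is a count of zeros and poles which shows that two different maps lying on the line cannot agree at $n$ points.

\section{Preliminaries}\label{prelim}

The unit circle is $\T$, the closed unit disc is $\Delta$, the closure of $\G$ is $\Gamma$, and $\sigma$ is normalised Lebesgue measure on $\T$. Spaces of holomorphic maps carry the topology of locally uniform convergence, and zeros are counted with multiplicity. We write
\[
\beta_\alpha(\la)=\frac{\la-\alpha}{1-\bar\alpha\la},\qquad \beta=\beta_{\la_1}\cdots\beta_{\la_n}.
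\]
We use the following facts from \cite{AY04}. If $(s,p)\in\Gamma$ then $|s|\le2$ and
\begin{equation}\label{gamma}
|s-\bar sp|\le1-|p|^2,
\end{equation}
with strict inequality when $(s,p)\in\G$. Thus $h=(s,p)\in\hol(\D,\Gamma)$ is $\G$-inner if and only if $p$ is inner, and then $s=\bar sp$ almost everywhere on $\T$. The degree of a rational $\G$-inner function $(s,p)$ is $d(p)$. A map in $\hol(\D,\Gamma)$ which takes one value in $\G$ takes all its values in $\G$ \cite[Lemma 8.4]{ALY12}. Hence the set of solutions of \eqref{data} is compact.

For $r>0$ let $r\cdot(s,p)=(rs,r^2p)$. If $h\in\hol(\D,\Gamma)$ and $0<r<1$ then
\[
h^r(\la)=r\cdot h(r\la)
\]
belongs to $\hol(\Delta,\G)$, the set of maps into $\G$ that are holomorphic near $\Delta$.

A solution with relatively compact range can be perturbed by a small Lagrange polynomial. Hence the strictly solvable data with given nodes form an open set. Applying such a correction to $h(r\la)$, we see also that strictly solvable data have a solution in $\hol(\Delta,\G)$. Our definition of extremal solvability therefore agrees with that of \cite{ALY12,ALY13}.

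\section{Dual triples}\label{triples}

The {\em reflection of order $m$} of a polynomial $A$ of degree at most $m$ is $A^\sharp(\la)=\la^m\overline{A(1/\bar\la)}$.

\begin{definition}
A {\em dual triple of order $m$} is a triple $(A,B,C)$ of polynomials of degree at most $m$ such that
\[
C=A^\sharp\neq0,\qquad B=B^\sharp,\qquad |B|\le|A|\ \text{ on }\T .
\]
Its {\em index} is the number of zeros of $C$ in $\D$. It is {\em regular} if $A$ has no zero on $\T$, and {\em reduced} if $A,B,C$ have no common zero. We write
\[
L(\la,(s,p))=A(\la)p+B(\la)s+C(\la),\qquad L_h(\la)=L(\la,h(\la)).
\]
\end{definition}

On $\T$ we have
\begin{equation}\label{conj}
\bar A=\la^{-m}C,\qquad \bar B=\la^{-m}B,\qquad \bar C=\la^{-m}A .
\end{equation}
A zero of $A$ on $\T$ is a common zero of the triple, and so reduced triples are regular.

Any dual triple can be made reduced. At a common zero $\alpha\in\D$ we divide by $(\la-\alpha)(1-\bar\alpha\la)$, which lowers the order by $2$ and the index by $1$. At a common zero $\alpha\in\T$ we divide by a unimodular multiple of $\la-\alpha$ that equals its own reflection of order $1$, which leaves the index unchanged. Note also that composition with $\beta_\alpha$, followed by multiplication by $(1-\bar\alpha\la)^m$, carries a dual triple to one of the same order and index.

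\begin{lemma}\label{pointwise}
Let $(A,B,C)$ be regular, let $\la\in\T$ and $(s,p)\in\Gamma$, and let $L=Ap+Bs+C$. Then
\begin{equation}\label{positive}
\re\big(L\,\overline{(C-Ap)}\big)\ \ge\ |A|\big(|A|(1-|p|^2)-|B||s-\bar sp|\big)\ \ge\ 0 .
\end{equation}
Moreover $L/C\notin(-\infty,0)$, and $L\ne0$ if $(s,p)\in\G$.
\end{lemma}
\begin{proof}
By \eqref{conj}, the left hand side of \eqref{positive} equals
\[
|A|^2(1-|p|^2)+\re\big(A\bar B(s-\bar sp)\big).
\]
The inequalities and the last assertion follow from \eqref{gamma}. If $Ap\ne C$ then $L/C$ is the product of $L/(C-Ap)$, which has non-negative real part, and $1-Ap/C$, which has positive real part. If $Ap=C$ then $L/C=2+Bs/C$ has non-negative real part. In neither case is $L/C$ negative.
\end{proof}

\begin{lemma}\label{count}
Let $(A,B,C)$ be regular, of index $\kappa$.
\begin{enumerate}
\item If $h\in\hol(\Delta,\G)$ then $L_h$ has exactly $\kappa$ zeros in $\D$ and none on $\T$.
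\item If $h\in\hol(\D,\Gamma)$ then either $L_h\equiv0$ or $L_h$ has at most $\kappa$ zeros in $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $L_h/C$ omits $(-\infty,0]$ on $\T$, and the argument principle applies. For (2), apply (1) to $h^r$ and use Hurwitz's theorem.
\end{proof}

The functions $\Phi(\omega,s,p)=(2\omega p-s)/(2-\omega s)$, on which \cite{ALY12,ALY13} are based, give examples. If $\upsilon=M^\sharp/M$ and $q=N^\sharp/N$ are finite Blaschke products, where $M,N$ have no zeros in $\Delta$, then the equation $\Phi(\upsilon,s,p)=q$ becomes $L=0$ for the dual triple
\[
\big(2iM^\sharp N,\ i(M^\sharp N^\sharp-MN),\ -2iMN^\sharp\big),
\]
of index $d(q)$. A different kind of triple accounts for split data.

\begin{lemma}\label{splitlemma}
Let $b$ be a Blaschke product such that $2d(b)<n$ and $b(\la_j)$ is a root of $z_j$ for each $j$. Let $w_j$ be the other root. Then the data \eqref{data} are not strictly solvable, and their solutions are precisely the maps $(b+f,bf)$ with $f\in\Schur$ and $f(\la_j)=w_j$ for all $j$.
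\end{lemma}
\begin{proof}
Write $b=D^\sharp/D$, where $D$ has no zeros in $\Delta$. Then $(D^2,-DD^\sharp,(D^\sharp)^2)$ is a regular dual triple of index $2d(b)$, and $L_h=D^2(b^2-sb+p)$ for $h=(s,p)$. If $h$ is a solution then $L_h$ vanishes at $n$ points. By Lemma \ref{count}, $h\notin\hol(\Delta,\G)$ and $L_h\equiv0$. Thus the roots of $h$ are $b$ and $f=s-b$. Conversely, the maps described are clearly solutions.
\end{proof}

\begin{example}\label{splitex}
For every $f\in\hol(\D,\D)$ the map $(\la+f,\la f)$ is $3$-extremal, by Lemma \ref{splitlemma}. In general it is neither rational nor $\G$-inner.
\end{example}

\section{Entropy}\label{entropy}

Let $\Schur_2$ be the set of holomorphic $2\times2$ matrix functions on $\D$ of norm at most $1$. For a point $(s,p)$ with roots $z,w$ let
\begin{equation}\label{delta}
\delta(s,p)=(1-|z|^2)(1-|w|^2)=1+|p|^2-\half|s|^2-\half|s^2-4p| .
\end{equation}
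The {\em entropies} of $F\in\Schur_2$ and $h\in\hol(\D,\Gamma)$ are
\[
\ent(F)=\int_\T\log\det(1-F^*F)\,d\sigma,\qquad \ent(h)=\int_\T\log\delta(h)\,d\sigma ;
\]
both lie in $[-\infty,0]$. The first lemma is a part of the classical theory of maximum entropy interpolation (see, for example, \cite{MG}). We include a proof.

\begin{lemma}\label{maxent}
\begin{enumerate}
\item $\ent$ is upper semicontinuous on $\Schur_2$.
\item Let $F\in\Schur_2$ and $\ent(F)>-\infty$. There is a rational $\tilde F\in\Schur_2$, whose entries have degree bounded in terms of $n$ alone, such that $\|\tilde F\|_\infty<1$, $\tilde F(\la_j)=F(\la_j)$ for all $j$, and either $\tilde F=F$ or $\ent(\tilde F)>\ent(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $X\mapsto\log\det(1-X^*X)$ is concave and continuous from the closed unit ball of matrices to $[-\infty,0]$. By Jensen's inequality, its value at $F(\la)$ is at least the Poisson integral of its boundary values. In particular, if $\ent(F)>-\infty$ then $\|F(\la)\|<1$ on $\D$.

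(1) Let $F_r(\la)=F(r\la)$. By Jensen's inequality and Fatou's lemma, $\ent(F)=\inf_{r<1}\ent(F_r)$. Each of the functions $F\mapsto\ent(F_r)$ is upper semicontinuous, again by Fatou's lemma.

(2) For $\|Y\|<1$ the M\"obius map
\[
\mathcal M_Y(X)=(1-YY^*)^{-1/2}(Y+X)(1+Y^*X)^{-1}(1-Y^*Y)^{1/2}
\]
is a bijection of the closed ball, preserves the open ball, sends $0$ to $Y$ and satisfies
\[
\det\big(1-\mathcal M_Y(X)^*\mathcal M_Y(X)\big)=\frac{\det(1-Y^*Y)\det(1-X^*X)}{|\det(1+Y^*X)|^2}.
\]
Perform Schur reduction: let $F_0=F$, and define $Y_j$ and $F_j\in\Schur_2$ for $j=1,\dots,n$ by
\[
Y_j=F_{j-1}(\la_j),\qquad F_{j-1}=\mathcal M_{Y_j}(\beta_{\la_j}F_j).
\]
By the mean value property,
\[
\ent(F_{j-1})=\ent(F_j)+\log\det(1-Y_j^*Y_j)-2\log\big|\det\big(1+\beta_{\la_j}(0)Y_j^*F_j(0)\big)\big| .
\]
Thus, inductively, each $F_j$ has finite entropy and each $Y_j$ has norm less than $1$. Replace $F_n$ by the constant $F_n(0)$ and reverse the reduction, with the same $Y_j$, to obtain $\tilde F$. Neither the values at the nodes nor the matrices $F_j(0)$ change, and so $\ent(\tilde F)-\ent(F)=\ent(F_n(0))-\ent(F_n)$. Finally,
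\[
\ent(F_n)\le\log\det\int_\T(1-F_n^*F_n)\,d\sigma\le\ent(F_n(0)),
\]
and the second inequality is strict unless $F_n$ is constant.
\end{proof}

We use the lifting of Agler and Young \cite{AY04T}. As in \cite{KZ}, all the zeros of $s^2-4p$ are assigned to one corner. Given $h=(s,p)\in\hol(\D,\Gamma)$, let
\begin{equation}\label{lift}
F_h=\begin{bmatrix}\half s&u_1\\ u_2&\half s\end{bmatrix},\qquad u_1u_2=\tfrac14s^2-p,
\end{equation}
where $u_2$ is an outer function with $|u_2|^2=|\tfrac14s^2-p|$ on $\T$. (If $s^2\equiv4p$, take $u_1=u_2=0$.) Since $|u_1|=|u_2|$ on $\T$, the boundary values of $F_h$ are normal matrices whose eigenvalues are the roots of $h$. Hence $F_h\in\Schur_2$ and $\ent(F_h)=\ent(h)$.

For any $2\times2$ matrix $X$ with eigenvalues $z,w$ we have $\det(1-X^*X)=1-\tr X^*X+|zw|^2$ and $\tr X^*X\ge|z|^2+|w|^2$. Therefore
\begin{equation}\label{liftbest}
\ent(F)\le\ent(F_h)\qquad\text{whenever }F\in\Schur_2\text{ and }(\tr F,\det F)=h .
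\end{equation}

\begin{corollary}\label{finite}
Let $h_k\in\hol(\D,\Gamma)$, let $h_k(\la_j)\to z_j$ for each $j$ and suppose that $\inf_k\ent(h_k)>-\infty$. Then the $z_j$ lie in $\G$ and the data $\la_j\mapsto z_j$ are strictly solvable.
\end{corollary}
\begin{proof}
A subsequence of $(F_{h_k})$ converges to some $F\in\Schur_2$, which has finite entropy by Lemma \ref{maxent}(1). With $\tilde F$ as in Lemma \ref{maxent}(2), the map $(\tr\tilde F,\det\tilde F)$ is a solution with relatively compact range in $\G$.
\end{proof}

\section{A dual triple for extremal data}\label{existence}

The gradient of the entropy at a maximiser turns out to be a dual triple.

\begin{lemma}\label{central}
Let the data $\la_j\mapsto z_j=(s_j,p_j)$ be strictly solvable, and suppose that $0$ is not a node and that $s_1^2\ne4p_1$. There exist a solution $h$ and a dual triple of index $n$, whose order is bounded in terms of $n$ alone, such that $L(\la_j,z_j)=0$ for all $j$ and
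\begin{equation}\label{atzero}
A(0)=B(0)=0,\qquad |C(0)|\le\|A\|_\infty\exp\big(\half\ent(h)\big).
\end{equation}
\end{lemma}
\begin{proof}
The functions $F\in\Schur_2$ such that $(\tr F,\det F)$ is a solution form a compact set, and some of them have finite entropy. Let $F$ maximise $\ent$ on this set, and let $h=(s,p)=(\tr F,\det F)$. By \eqref{liftbest} we may suppose that $F=F_h$. By Lemma \ref{maxent}(2), $F$ is rational, of degree bounded in terms of $n$, and $\|F\|_\infty<1$. Thus $h\in\hol(\Delta,\G)$. The entry $u_2$ is outer, and so has no zeros in $\D$.

Let $M=(1-F^*F)^{-1}F^*$ on $\T$. For any bounded holomorphic matrix function $X$ and all small $t\in\C$, the function $F+t\beta X$ is a competitor. Differentiation at $t=0$ gives $\int\tr(\beta MX)\,d\sigma=0$. Hence $\beta M$ is the boundary function of a rational matrix function which has no poles in $\Delta$ and vanishes at $0$.

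At the points of $\T$ where $s^2\ne4p$, let $z,w$ be the roots of $h$, write $\delta=\delta(h)$, and define
\[
\omega=\frac{\bar z-\bar w}{z-w}=\frac{|s^2-4p|}{s^2-4p},\qquad
(A_0,B_0,C_0)=\frac1\delta\Big(\omega+\bar p,\ -\frac{\bar s+\omega s}2,\ 1+\omega p\Big).
\]
From \eqref{delta} we obtain
\begin{equation}\label{ids}
\begin{gathered}
A_0p+B_0s+C_0=1,\qquad |A_0|^2-|B_0|^2=1/\delta,\\
(\bar C_0,\bar B_0,\bar A_0)=\bar\omega\,(A_0,B_0,C_0).
\end{gathered}
\end{equation}
On an eigenvector of the normal matrix $F$ with eigenvalue $z$, the matrix $M$ acts as $\bar z/(1-|z|^2)$ and the adjugate $\adj F$ acts as $w$. Moreover
\[
-B_0-A_0w=\frac{\half\bar s+\half\omega(z-w)-\bar pw}{\delta}=\frac{\bar z(1-|w|^2)}{\delta}=\frac{\bar z}{1-|z|^2}.
\]
By the symmetry between $z$ and $w$, it follows that $M=-B_0-A_0\adj F$. In particular
\[
M_{21}=A_0u_2,\qquad M_{11}=-B_0-\half A_0s .
\]
Thus $\beta A_0$ agrees on $\T$ with the rational function $\beta M_{21}/u_2$. This function has no pole in $\D$, since $u_2$ has no zero there, and no pole on $\T$, since $|A_0|\le2/\delta$. It follows that $\beta A_0$, $\beta B_0$ and $\beta C_0$ extend to rational functions without poles in $\Delta$, of degree bounded in terms of $n$, and that the first two vanish at $0$.

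Write $\beta(A_0,B_0,C_0)=\chi\,(A,B,C)$, where $A,B,C$ are polynomials with no common zero, of greatest degree $m$, and $\chi$ is a rational function. Then $\chi$ has no poles in $\Delta$. The triple $(C^\sharp,B^\sharp,A^\sharp)$ also has no common zero, and by \eqref{ids} it is proportional to $(A,B,C)$ on $\T$. It is therefore a unimodular constant multiple of $(A,B,C)$. After moving a constant into $\chi$ we may assume that the two triples are equal. By \eqref{ids}, $(A,B,C)$ is then a reduced dual triple, and $\chi L_h=\beta$.

The zeros of $\chi$ in $\Delta$ are consequently simple zeros at some of the nodes. For each such node, transfer the factor $(\la-\la_j)(1-\bar\la_j\la)$ from $\chi$ to the triple. We obtain a regular dual triple for which $\chi L_h=\beta$ and $\chi$ has no zero or pole in $\Delta$. So $L(\la_j,z_j)=0$ for all $j$, $A(0)=B(0)=0$, and the index is $n$ by Lemma \ref{count}. By \eqref{ids},
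\[
|\chi|^{-2}=\delta(h)\,(|A|^2-|B|^2)\le\delta(h)\|A\|_\infty^2\qquad\text{on }\T .
\]
Since $|C(0)|=|L_h(0)|\le|\chi(0)|^{-1}$ and $\log|\chi|$ is harmonic, \eqref{atzero} follows.
\end{proof}

\begin{proposition}\label{certificate}
If the data \eqref{data} are extremally solvable, then there is a reduced dual triple of index at most $n-1$ such that $L_h\equiv0$ for every solution $h$.
\end{proposition}
\begin{proof}
We first find a dual triple of index at most $n-1$ such that
\begin{equation}\label{annih}
L(\la_j,z_j)=0,\qquad j=1,\dots,n .
\end{equation}
For this purpose we may compose with some $\beta_\alpha$ and assume that $0$ is not a node. The data $\la_j\mapsto r\cdot z_j$ are strictly solvable for $0<r<1$, and strict solvability is an open condition. So the given data are the limit of a sequence of data to which Lemma \ref{central} applies. Let $h_k$ and $(A_k,B_k,C_k)$ be the corresponding solutions and triples, normalised by positive constants so that $\|A_k\|_\infty=1$. By Corollary \ref{finite}, $\ent(h_k)\to-\infty$.

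Along a subsequence the triples have a fixed order and converge to a dual triple $(A,B,C)$. This triple satisfies \eqref{annih}, and by Hurwitz's theorem its index is at most $n$. By \eqref{atzero}, $A(0)=B(0)=C(0)=0$. Division by $\la$ gives a dual triple of index at most $n-1$ which still satisfies \eqref{annih}.

Now make this triple reduced. Each removal of a common zero in $\D$ lowers the index by $1$ and destroys at most one of the equations \eqref{annih}. So if the reduced triple has index $\kappa$, it satisfies at least $\kappa+1$ of them. By Lemma \ref{count}(2), $L_h\equiv0$ for every solution $h$.
\end{proof}

\section{Functions annihilated by a dual triple}\label{rigid}

\begin{lemma}\label{smirnov}
Let $(A,B,C)$ be regular, of index $\kappa$, let $p\in\Schur$ and suppose that $C-Ap\not\equiv0$. Then $C-Ap$ has at most $\kappa$ zeros in $\D$. If $g\in H^\infty$ and $g/(C-Ap)$ is essentially bounded on $\T$, then $\Theta g/(C-Ap)\in H^\infty$ for some finite Blaschke product $\Theta$.
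\end{lemma}
\begin{proof}
For $0<r<1$, the function $|C|-r|A|$ has a positive lower bound near $\T$. By Rouch\'e's theorem $C-rAp$ has exactly $\kappa$ zeros in $\D$, and the first assertion follows on letting $r\to1$. If $\Theta_r$ is the Blaschke product with these zeros then $\Theta_r/(C-rAp)\in H^\infty$. On $\T$ we have $|C-Ap|\le2|C-rAp|$, because $|1-\zeta|\le2|1-r\zeta|$ for $\zeta\in\Delta$. The functions $\Theta_rg/(C-rAp)$ are therefore bounded on $\D$ uniformly in $r$. Along some sequence $r\to1$, the $\Theta_r$ converge to a Blaschke product $\Theta$ of degree at most $\kappa$, which has the required property.
\end{proof}

The next proposition is the source of uniqueness. The {\em discriminant} of a dual triple is the polynomial $Q=AC-B^2$. By \eqref{conj},
\begin{equation}\label{Q}
Q=\la^m(|A|^2-|B|^2)\qquad\text{on }\T .
\end{equation}

\begin{proposition}\label{rigidity}
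Let $(A,B,C)$ be a reduced dual triple of order $m$ and index $\kappa$, with $Q\not\equiv0$. Let $h\in\hol(\D,\Gamma)$ satisfy $L_h\equiv0$.
\begin{enumerate}
\item $h$ is a rational $\G$-inner function of degree at most $2\kappa$.
\item If $h_1\in\hol(\D,\Gamma)$ is a different map such that $L_{h_1}\equiv0$, then $h$ and $h_1$ agree at no more than $2\kappa-m\le\kappa$ points of $\D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $h=(s,p)$. By \eqref{Q}, $|B|<|A|$ at all but finitely many points of $\T$. By \eqref{positive} and \eqref{gamma},
\[
0\ge|A|(|A|-|B|)(1-|p|^2)\qquad\text{a.e.\ on }\T .
\]
Hence $p$ is inner and $h$ is $\G$-inner. Since $|C+Ap|=|Bs|\le2|B|$, the parallelogram law gives
\begin{equation}\label{lower}
|C-Ap|^2=4|A|^2-|C+Ap|^2\ge4|Q|\qquad\text{a.e.\ on }\T .
\end{equation}
We may therefore define a meromorphic function on $\D$ by
\[
t=\frac{s}{C-Ap}.
\]
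From \eqref{conj}, \eqref{lower} and the relation $\bar s=s\bar p$ we obtain
\begin{equation}\label{treal}
\bar t=-\la^mt,\qquad |Q||t|^2\le1\qquad\text{a.e.\ on }\T .
\end{equation}
In particular $Qt$ is bounded on $\T$. By Lemma \ref{smirnov}, $G=\Theta Qt\in H^\infty$ for some finite Blaschke product $\Theta$. By \eqref{Q} and \eqref{treal}, $G=-\la^m\Theta^2\bar G$ on $\T$. So $G$ lies in $H^2\ominus\la^{m+1}\Theta^2H^2$, a space of rational functions, and hence $t$ is rational. The equation $L_h=0$ can be written
\[
Ap\,(1-Bt)=-C\,(1+Bt).
\]
Here $Bt\not\equiv1$, because $C\neq 0$. It follows that $p$ is rational, and then so is $s=t(C-Ap)$.

Let $d=d(p)$, and write $p=D^\sharp/D$, where $D$ has no zeros in $\Delta$ and the reflection has order $d$. The polynomial $Y=CD-AD^\sharp=D(C-Ap)$ is the negative of its reflection of order $m+d$. Regard it as having $m+d$ zeros on the Riemann sphere. By Lemma \ref{smirnov} at most $\kappa$ of them lie in $\D$, and by symmetry at most $\kappa$ lie outside $\Delta$. By \eqref{lower}, a zero of $Y$ of order $\nu$ on $\T$ is a zero of $Q$ of order at least $2\nu$. As $Q$ has degree at most $2m$, at most $m$ zeros of $Y$ lie on $\T$. Thus $m+d\le2\kappa+m$, as required.

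(2) Let $h_1=(s_1,p_1)$ and $t_1=s_1/(C-Ap_1)$. The polynomials $A$ and $B$ have no common zero in $\D$, since at such a point $L_h=0$ would force $C=0$. Now $A(p-p_1)+B(s-s_1)=0$, and so there is a non-zero rational function $f$, holomorphic in $\D$, such that
\[
s_1=s+Af,\qquad p_1=p-Bf .
\]
It vanishes at every point of $\D$ at which $h=h_1$. We have $sp_1-s_1p=-f(Bs+Ap)=fC$, and therefore
\[
t-t_1=\frac{C(s-s_1)-A(sp_1-s_1p)}{(C-Ap)(C-Ap_1)}=\frac{-2ACf}{(C-Ap)(C-Ap_1)} .
\]
Consider the non-zero rational function
\begin{equation}\label{key}
g=Q\,(t-t_1)^2=\frac{4Q\,(AC)^2f^2}{(C-Ap)^2(C-Ap_1)^2}.
\end{equation}
By \eqref{Q} and \eqref{treal}, $g=-|Q||t-t_1|^2$ on $\T$, and so $g$ is real and bounded there. Its zeros and its poles are thus symmetric with respect to $\T$, and it has no poles on $\T$. A rational function has as many zeros as poles on the sphere. Consequently $g$ has no more zeros than poles in $\D$.

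The polynomial $C$ has $\kappa$ zeros in $\D$ and none on $\T$, so that $A=C^\sharp$ has $m-\kappa$ zeros in $\D$ and $AC$ has $m$. Each of $C-Ap$ and $C-Ap_1$ has at most $\kappa$. If $h$ and $h_1$ agree at $k$ points of $\D$, then \eqref{key} shows that
\[
2m+2k-4\kappa\le0 .
\]
Hence $k\le2\kappa-m$. Since $\kappa\le m$, this bound is at most $\kappa$.
\end{proof}

It remains to consider triples whose discriminant vanishes.

\begin{lemma}\label{null}
Let $(A,B,C)$ be a reduced dual triple of index $\kappa$ with $Q\equiv0$, and suppose that $L_h\equiv0$ for some $h\in\hol(\D,\G)$. Then there is a non-constant Blaschke product $b$ of degree $\half\kappa$ such that $b(\la)$ is a root of $h(\la)$ for all $\la\in\D$.
\end{lemma}
\begin{proof}
Since $AC=B^2$ and the triple is reduced, $A$ and $C$ are coprime. Thus $(A,B,C)=(D^2,-DN,N^2)$ for some coprime polynomials $D,N$. The rational function $b=N/D$ is unimodular on $\T$, and $b^2-sb+p=0$, where $h=(s,p)$. Hence $|b|<1$ on $\D$, and $b$ is a non-constant Blaschke product. Its degree is the number of zeros of $N$ in $\D$, which is $\half\kappa$.
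\end{proof}

\section{Proof of Theorem \ref{main}}\label{firstproof}

Suppose that (3) fails, so that the data are extremally solvable. Let $(A,B,C)$ be the triple supplied by Proposition \ref{certificate}, of index $\kappa\le n-1$. Then $L_h\equiv0$ for every solution $h$.

Suppose first that $Q\not\equiv0$. Any two solutions agree at $n>\kappa$ points. By Proposition \ref{rigidity} they coincide, and the unique solution is a rational $\G$-inner function of degree at most $2n-2$. Thus (1) holds.

Suppose next that $Q\equiv0$. Lemma \ref{null} gives a Blaschke product $b$ such that $1\le d(b)\le\half(n-1)$ and $b(\la_j)$ is a root of $z_j$ for each $j$. By Lemma \ref{splitlemma} the solutions are the maps $(b+f,bf)$, where $f$ solves the classical problem $\la_j\mapsto w_j$. This problem is solvable, and so its Pick matrix is positive semi-definite. If it is positive definite then (2) holds. If it is singular then $f$ is unique and is a Blaschke product of degree at most $n-1$. In that case $d(bf)\le2n-2$ and (1) holds.

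In cases (2) and (3) there are infinitely many solutions, and (2) excludes (3) by Lemma \ref{splitlemma}. The three statements are therefore mutually exclusive. \qed

\medskip
The function $b$ in (2) is unique. Indeed, a different function with the same properties would have to equal the second root $f$ of every solution.

We note two consequences. Since $\hol(\D,\Gamma)$ is compact, the solution in case (1) depends continuously on the data, as the data range over those of type (1). The second consequence would be trivial in a convex domain, where one could average a solution with its conjugate.

\begin{corollary}\label{real}
If the data \eqref{data} are solvable and the set of pairs $(\la_j,z_j)$ is invariant under complex conjugation, then there is a solution with real Taylor coefficients.
\end{corollary}
\begin{proof}
If all the $z_j$ are equal, take a constant. Otherwise, by compactness, there is a least $r\in(0,1]$ for which the data $r\la_j\mapsto z_j$ are solvable. These data are extremally solvable, since a solution in $\hol(\Delta,\G)$ would allow us to decrease $r$. Their solution set is invariant under $h(\la)\mapsto\overline{h(\bar\la)}$. In case (1) the unique solution is therefore real. In case (2), $b$ is real because it is unique, and a real $f$ is obtained by averaging. In either case we have a real solution $h$, and $h(r\la)$ solves the original problem.
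\end{proof}

\section{A mean of two solutions}\label{means}

Since $\G$ is not convex, we need a substitute for the segment joining two solutions. It is obtained by allowing the weight in a convex combination to be a holomorphic function with a suitable argument. Holomorphic multipliers are used to correct arguments in a similar spirit by Rantzer and Megretski \cite{RM}.

For $v,v'\in\C^3$ let
\begin{align*}
H(v',v)&=v_0'\bar v_0+v_2'\bar v_2-\half v_1'\bar v_1, & E(v)&=H(v,v)-|K(v,v)|,\\
K(v',v)&=v_0'v_2+v_2'v_0-\half v_1'v_1, & P_v(\zeta)&=v_0-v_1\zeta+v_2\zeta^2 .
\end{align*}
We identify $(s,p)\in\C^2$ with $(1,s,p)\in\C^3$. Then $E(s,p)=\delta(s,p)$, and $E(cv)=|c|^2E(v)$. It follows from \eqref{delta} and continuity that $E(v)=0$ whenever $P_v$ has a zero on $\T$.

For $v'\in\Gamma$, $v\in\G$ and $\zeta\in\D$, the number $P_{v'}(\zeta)/P_v(\zeta)$ is non-zero. Since $\Gamma\times\G\times\D$ is contractible, this ratio has a continuous argument $a(v',v,\zeta)$ such that $a(v',v,0)=0$.

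\begin{lemma}\label{phase}
There is a continuous function $\theta:\Gamma\times\G\to\mathbb R$ such that, for $v'\in\Gamma$, $v\in\G$, $\tau\ge0$ and $\zeta\in\D$,
\[
E\big(v+\tau e^{-i\theta(v',v)}v'\big)\ge E(v),\qquad |a(v',v,\zeta)-\theta(v',v)|<\pi .
\]
\end{lemma}
\begin{proof}
If $v$ has roots $z,w$ and $v'$ has roots $z',w'$ then
\begin{align*}
2H(v',v)&=(1-z'\bar z)(1-w'\bar w)+(1-z'\bar w)(1-w'\bar z),\\
2K(v',v)&=(z'-z)(w'-w)+(z'-w)(w'-z).
\end{align*}
If a map $\beta_\alpha$ is applied to all four roots, then $|H|$ and $|K|$ are multiplied by the same positive number. We can arrange in this way that $w=-z$. Then $H=1+p'\bar p$ and $K=p'+p$, where $p=zw\in\D$ and $p'=z'w'\in\Delta$. Hence $H\ne0$ and $|H|\ge|K|$ on $\Gamma\times\G$.

Let $\theta$ be the continuous argument of $H(v',v)$ which vanishes when $v'=v=(0,0)$. For $c=\tau e^{-i\theta}$, the triangle inequality gives
\[
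E(v+cv')\ge E(v)+2\tau\big(|H(v',v)|-|K(v',v)|\big)+\tau^2E(v')\ge E(v)>0 .
\]
Thus $P_v+cP_{v'}$ has no zero on $\T$ for any $\tau\ge0$. By the argument principle it has none in $\D$ either. This means that $a-\theta$ is never an odd multiple of $\pi$. As $a-\theta$ is continuous on the connected set $\Gamma\times\G\times\D$ and vanishes at one point, it takes its values in $(-\pi,\pi)$.
\end{proof}

\begin{lemma}\label{mean}
Let $h_0\in\hol(\Delta,\G)$ and $h\in\hol(\D,\Gamma)$. There is a holomorphic function $\psi$ on $\D$ such that $\re\psi(0)=0$,
\begin{equation}\label{argbound}
|a(h(\la),h_0(\la),\zeta)+\im\psi(\la)|<\pi\qquad(\la,\zeta\in\D),
\end{equation}
and, for every $\tau\ge0$, the map
\[
h_\tau=\frac{h_0+\tau e^\psi h}{1+\tau e^\psi}
\]
belongs to $\hol(\D,\Gamma)$ and satisfies $\ent(h_\tau)\ge\ent(h_0)-2\log(1+\tau)$.
\end{lemma}
\begin{proof}
Choose $\psi$ so that $\re\psi(0)=0$ and $\im\psi$ is the Poisson integral of the bounded function $-\theta(h,h_0)$ on $\T$. For fixed $\zeta$, the expression inside the modulus signs in \eqref{argbound} is a bounded harmonic function of $\la$. By Lemma \ref{phase} its radial limits lie in $(-\pi,\pi)$ almost everywhere, and \eqref{argbound} follows.

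Consequently $P_{h_0}(\zeta)+\tau e^\psi P_h(\zeta)\ne0$ for $\la,\zeta\in\D$. The case $\zeta=0$ shows that $1+\tau e^\psi\ne0$, so that $h_\tau$ is holomorphic. The general case shows that $P_{h_\tau}$ has no zeros in $\D$, so that $h_\tau$ takes values in $\Gamma$. By Lemma \ref{phase},
\[
\delta(h_\tau)\ge\delta(h_0)\,|1+\tau e^\psi|^{-2}\qquad\text{a.e.\ on }\T .
\]
The function $\log(1+\tau e^\psi)$ has bounded imaginary part and so lies in $H^2$. Therefore
\[
\int_\T\log|1+\tau e^\psi|\,d\sigma=\log|1+\tau e^{\psi(0)}|\le\log(1+\tau),
\]
which gives the bound for the entropy.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{secondproof}

Throughout this section the data \eqref{data} are strictly solvable, $\la_0$ is not a node, $V=V(\la_0)$ and $W=W(\la_0)$. By the data {\em augmented by $z$} we mean \eqref{data} together with $\la_0\mapsto z$. These $n+1$ conditions are solvable when $z\in V$, and strictly solvable when $z\in W$. The set $V$ is a compact subset of $\G$, and $W$ is open and non-empty.

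The first lemma provides arcs inside $W$, and the second provides half-lines outside $V$. For distinct $z^\circ,z\in\C^2$ and $c\in\C\setminus(-\infty,0]$, let
\[
\gamma_{z,c}(\tau)=\frac{z^\circ+\tau cz}{1+\tau c},\qquad0\le\tau\le\infty .
\]
This is a circular arc, or a segment, from $z^\circ$ to $z$ in the complex line through these points. We call it an {\em access arc} if $\gamma_{z,c}(\tau)\in W$ for all $\tau<\infty$.

\begin{lemma}\label{access}
Let $z^\circ\in W$, and let $z^{(k)}\in V$ converge to $z\ne z^\circ$. After passage to a subsequence, there are $c_k\to c$ in $\C\setminus(-\infty,0]$ such that all the $\gamma_{z^{(k)},c_k}$, and also $\gamma_{z,c}$, are access arcs.
\end{lemma}
\begin{proof}
Choose a solution $h_0\in\hol(\Delta,\G)$ with $h_0(\la_0)=z^\circ$, and solutions $h_k$ with $h_k(\la_0)=z^{(k)}$. Apply Lemma \ref{mean} to $h_0$ and $h_k$ to obtain $\psi_k$ and $h_{k,\tau}$. Each $h_{k,\tau}$ is a solution of \eqref{data}. Since $|\im\psi_k|<\pi$ and $\re\psi_k(0)=0$, we may assume that $\psi_k\to\psi$ and $h_k\to h$. Then $h$ and $\psi$ satisfy \eqref{argbound} with $\le$ in place of $<$.

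If $|\im\psi(\la_0)|=\pi$, then the harmonic function $\zeta\mapsto a(z,z^\circ,\zeta)$ has an extremum at $\zeta=0$. It is then constant, so that $P_z=P_{z^\circ}$, contrary to hypothesis. Hence $c_k=e^{\psi_k(\la_0)}$ and $c=e^{\psi(\la_0)}$ lie in $\C\setminus(-\infty,0]$.

For fixed $\tau<\infty$, the entropies of the $h_{k,\tau}$ are bounded below uniformly in $k$, and
\[
h_{k,\tau}(\la_0)=\gamma_{z^{(k)},c_k}(\tau)\to\gamma_{z,c}(\tau).
\]
By Corollary \ref{finite}, applied with $n+1$ nodes, each of these points and their limit lie in $W$.
\end{proof}

On taking a constant sequence we see that every point of $W$ is joined by an access arc to every other point of $V$. Hence $V$ is the closure of $W$, $\partial W=V\setminus W$, and the intersection of $W$ with any complex line is connected.

\begin{lemma}\label{ray}
Let $h_*$ be a solution such that $z_*=h_*(\la_0)\in\partial W$.
\begin{enumerate}
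\item $h_*$ is $(n+1)$-extremal.
\item Every complex line through $z_*$ that meets $W$ contains an open half-line which starts at $z_*$ and is disjoint from $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The data augmented by $z_*$ are extremally solvable. By Proposition \ref{certificate} there is a reduced dual triple of index $\kappa\le n$ such that $L_{h_*}\equiv0$. By Lemma \ref{count}(1), no map in $\hol(\Delta,\G)$ agrees with $h_*$ at more than $\kappa$ points. This proves (1). Since the data \eqref{data} are strictly solvable, it also proves that $\kappa=n$.

It follows that $C/\beta$ has winding number $0$ on $\T$. Let $u$ be the harmonic extension to $\D$ of a continuous argument of $C/\beta$ on $\T$. We claim that, if $h$ is a solution and $L_h\not\equiv0$, then
\begin{equation}\label{slit}
e^{-iu}L_h/\beta\notin(-\infty,0]\qquad\text{throughout }\D .
\end{equation}
By Lemma \ref{count} the zeros of $L_h$ are exactly the $n$ nodes. The function $L_{h^r}$ has $n$ zeros in $\D$, and these converge to the nodes as $r\to1$. So the product $\beta^{(r)}$ of the corresponding Blaschke factors converges to $\beta$ uniformly on $\Delta$. Define $u_r$ in the same way as $u$, with $\beta^{(r)}$ in place of $\beta$, choosing branches so that $u_r\to u$.

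By Lemma \ref{pointwise} and the maximum principle, $L_{h^r}/\beta^{(r)}$ has an argument on $\Delta$ which differs from $u_r$ by less than $\pi$. In the limit, $L_h/\beta$ has a harmonic argument on $\D$ which differs from $u$ by at most $\pi$. If the difference were $\pm\pi$ at one point then it would be so everywhere, and $L_h/C$ would be negative almost everywhere on $\T$. Lemma \ref{pointwise} forbids this, and \eqref{slit} is proved.

Now consider the affine function $\ell(z)=e^{-iu(\la_0)}L(\la_0,z)/\beta(\la_0)$, which vanishes at $z_*$. For each solution $h$, either $L_h\equiv0$ or \eqref{slit} holds. Thus $\ell$ takes no negative value on $V$. For solutions in $\hol(\Delta,\G)$ the second alternative holds, and so $\ell\ne0$ on $W$. On a line as in (2), $\ell$ is therefore non-constant, and the set on which it is negative is the required half-line.
\end{proof}

If $\Lambda$ is a complex line that meets $W$, then by Lemma \ref{ray} every boundary point of $W\cap\Lambda$ in $\Lambda$ is joined to infinity outside $W$. Hence $W\cap\Lambda$ is simply connected, and $W$ is $\C$-convex. The following lemma completes the proof of statement (1) of the theorem.

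\begin{lemma}\label{ball}
There is a homeomorphism $\Sigma$ of $V$ onto the closed unit ball of $\C^2$ which carries $W$ onto the open ball.
\end{lemma}
\begin{proof}
Fix $z^\circ\in W$. For each unit vector $\xi\in\C^2$ let $\Omega_\xi=\{\zeta\in\C:z^\circ+\zeta\xi\in W\}$, and let $g_\xi:\Omega_\xi\to\D$ be the conformal map such that $g_\xi(0)=0$ and $g_\xi'(0)>0$. The formula
\[
\Sigma(z^\circ+\zeta\xi)=g_\xi(\zeta)\,\xi
\]
is unaffected if $\xi$ is replaced by a unimodular multiple, and it defines a bijection of $W$ onto the open ball.

If $\xi_k\to\xi$ then $\Omega_{\xi_k}\to\Omega_\xi$ in the sense of kernel convergence. Indeed, $W$ is open, and by Lemma \ref{ray} each boundary point of $\Omega_\xi$ is a limit of points $\zeta$ such that $z^\circ+\zeta\xi$ lies outside the closed set $V$. By Carath\'eodory's kernel theorem \cite[Section 1.4]{Pom}, $\Sigma$ is continuous on $W$.

All the domains $\Omega_\xi$ contain a fixed disc about $0$. By Wolff's length-area lemma \cite[Section 2.2]{Pom}, there is therefore a function $\eta$, independent of $\xi$, such that $\eta(\varepsilon)\to0$ as $\varepsilon\to0$ and
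\begin{equation}\label{wolff}
\operatorname{diam}g_\xi(J)\le\eta(\varepsilon)\quad\text{for every arc }J\subset\Omega_\xi\text{ of diameter at most }\varepsilon .
\end{equation}
In particular, $\Sigma$ has a limit, of norm $1$, along any access arc from $z^\circ$ to a point $z\in\partial W$.

This limit does not depend on the access arc. Two different such arcs bound a lens in their complex line. If the open lens were not contained in $W$, then it would contain a point of $\partial W$. The half-line which Lemma \ref{ray} attaches to that point would have to cross the boundary of the lens, which lies in $V$, and this is impossible. So the open lens lies in $W$. The two arcs can thus be joined within $W$ by arbitrarily small arcs near $z$ in the same line, and by \eqref{wolff} the two limits are equal. Denote the common limit by $\Sigma(z)$.

Now let $z^{(k)}\in W$ converge to $z\in\partial W$. By Lemma \ref{access}, any subsequence has a further subsequence along which there are access arcs $\gamma_k$ to $z^{(k)}$ that converge uniformly on $[0,\infty]$ to an access arc $\gamma$ to $z$. Given $\varepsilon>0$, choose $T$ so that $\gamma([T,\infty])$ has diameter less than $\varepsilon$. By \eqref{wolff}, for all large $k$,
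\[
|\Sigma(z^{(k)})-\Sigma(\gamma_k(T))|\le\eta(\varepsilon),\qquad|\Sigma(z)-\Sigma(\gamma(T))|\le\eta(\varepsilon).
\]
Also $\Sigma(\gamma_k(T))\to\Sigma(\gamma(T))$. It follows that $\Sigma(z^{(k)})\to\Sigma(z)$. Since $W$ is dense in $V$, the extended map $\Sigma$ is continuous on $V$.

Suppose that $z,z'\in\partial W$ and $\Sigma(z)=\Sigma(z')$. Then $z$ and $z'$ lie on the same complex line $z^\circ+\C\xi$, and their coordinates in that line are the limits of the bounded holomorphic function $g_\xi^{-1}$ along two curves that end at the same point of $\T$. By Lindel\"of's theorem, $z=z'$. Thus $\Sigma$ is a continuous injection on the compact set $V$. Its range is closed and contains the open ball, and so it is a homeomorphism onto the closed ball.
\end{proof}

We can now finish the proof of Theorem \ref{second}. One implication in (2) is Lemma \ref{ray}(1). Conversely, if a solution $h$ is $(n+1)$-extremal then the data augmented by $h(\la_0)$ are not strictly solvable, and so $h(\la_0)\in V\setminus W=\partial W$.

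For (3), let $h\in\mathcal N$ and apply Theorem \ref{main} to the data augmented by $h(\la_0)$. If they are of type (1) then $h$ is their only solution, and it is a rational $\G$-inner function of degree at most $2n$. Otherwise they are split, and $h=(b+f,bf)$ with $d(b)\le n/2$. Since the data \eqref{data} are strictly solvable, Lemma \ref{splitlemma} shows that $d(b)=n/2$.

Under the hypothesis of (4) this last case cannot occur. Evaluation at $\la_0$ is then a continuous bijection from the compact set $\mathcal N$ onto $\partial W$, which is a $3$-sphere by Lemma \ref{ball}. \qed

\section{Concluding reflections}\label{conclude}

Let us return to the problem from control theory. Let $X_1,\dots,X_n$ be non-scalar $2\times2$ matrices, and let $\rho$ be the infimum of $\sup_\D r(F)$ over all holomorphic matrix functions $F$ such that $F(\la_j)=X_j$ for each $j$, where $r$ denotes spectral radius. Suppose that $\rho>\max_jr(X_j)$. For non-scalar targets, an interpolant with $r(F)\le1$ exists if and only if the traces and determinants can be interpolated by a map in $\hol(\D,\Gamma)$ \cite{AY04T}. It follows that the infimum is attained and that the data
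\[
\la_j\mapsto\rho^{-1}\cdot(\tr X_j,\det X_j)
\]
are extremally solvable. By Theorem \ref{main}, unless these data are split, {\em all optimal interpolants have the same characteristic polynomial}. Its coefficients are rational, and on the whole unit circle both of its roots have modulus $\rho$. Thus minimising the larger eigenvalue determines the smaller one as well.

Together the two theorems give a Schur algorithm which lists each solution of a strictly solvable problem exactly once. Choose further nodes $\la_{n+1},\la_{n+2},\dots$ that accumulate in $\D$. As long as the values chosen at the first $N$ nodes are strictly solvable, the possible values at the next node correspond, under $\Sigma$, to the points of the closed ball of $\C^2$. An infinite sequence of interior points determines one solution, by compactness and the identity theorem. A point of the sphere ends the process. It determines one solution, which is rational and $\G$-inner of degree at most $2N$, unless the $N+1$ values are split. In that case $N$ is even, and the classical Schur algorithm takes over.

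The analogy with the disc stops short in two respects. Our parameters are defined by conformal maps of sections, and we have no linear fractional formula like Nevanlinna's. Also, the dual triple of Proposition \ref{certificate} is obtained by a compactness argument, so that the proofs give no efficient test for deciding whether given data are solvable. It would be valuable to know whether $\rho$, and with it the unique optimal characteristic polynomial, can be computed in time polynomial in the size of the data and the number of digits required.

\end{document}
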